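\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fD}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Cyclic cubic polynomials of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

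\begin{abstract}
We show that the number of integral cubic polynomials with Galois group $C_3$ and coefficients in $[-H,H]$ is asymptotic to $cH^2\log H$, and that the number of monic ones is asymptotic to $c'H(\log H)^3$. Both constants are explicit. We also find the limiting distribution of the coefficients in the first count, and we count cyclic cubic algebraic numbers by Weil height.
\end{abstract}

\maketitle

\section{Introduction}

Call $f=at^3+bt^2+ct+d\in\ZZ[t]$ \emph{cyclic} if it is an irreducible cubic over $\QQ$ with Galois group $C_3$. Write $\Delta(f)$ for its discriminant, put $\|f\|=\max(|a|,|b|,|c|,|d|)$, and let $E=\QQ(\sqrt{-3})$. Our main result counts the cyclic polynomials in a box.

\begin{theorem}\label{thm:all}
As $H\to\infty$, the number of cyclic polynomials $f$ with $\|f\|\le H$ is asymptotic to
\[
\frac{2\pi J}{3\sqrt3\,\zeta_E(2)}\,H^2\log H,
\qquad\text{where}\qquad
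J=\int_{\|f\|\le1,\ \Delta(f)>0}\frac{da\,db\,dc\,dd}{\sqrt{\Delta(f)}}<\infty .
\]
\end{theorem}

For monic polynomials we obtain an error term as well.

\begin{theorem}\label{thm:monic}
The number of monic cyclic polynomials $f$ with $\|f\|\le H$ is
\[
\frac{44}{27}\,c_0\,H(\log H)^3+O\big(H(\log H)^2\big),
\qquad\text{where}\qquad
c_0=\frac{11\sqrt3}{36\pi}\prod_{p\equiv1\ (3)}\left(1-\frac{2}{p(p+1)}\right).
\]
\end{theorem}

The problem of counting the polynomials in a box with a given Galois group goes back to van der Waerden \cite{vdW}. Its first nontrivial transitive case is $C_3\subset S_3$, and these theorems settle that case in both its standard forms. For the monic count, Lefton \cite{Lef} proved the bound $O(H^{2+\eps})$, and Chow and Dietmann \cite{CD} proved $O(H^{3/2+\eps})$. Xiao \cite{Xiao} stated the bound $O(H(\log H)^2)$. Wang and Xiao have since corrected this, showing that the order of magnitude is $H(\log H)^3$; we quote their result from \cite[\S1]{ACDHK}. According to that account, the order of magnitude in Theorem~\ref{thm:all} was not known, and the only asymptotic formula for a transitive group other than $S_n$ is the one proved there for $D_4$ quartics. Cyclic cubics have also been counted by the size of their roots: see \cite{BO} for monic cubics of trace one, and \cite{Xiao} for monic cubics up to translation.

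The proofs apply equally to the Mahler measure.

\begin{corollary}\label{cor:weil}
The number of algebraic numbers of absolute multiplicative Weil height at most $X$ which generate a cyclic cubic field is asymptotic to
\[
\frac{64\sqrt3}{\pi\,\zeta_E(2)}\,X^6\log X .
\]
The number of algebraic integers among them is asymptotic to $132\,c_0X^3(\log X)^3$.
\end{corollary}

\subsection*{An equidistribution problem}

We identify $f$ with the form $ax^3+bx^2y+cxy^2+dy^3$. Let $V=\RR^4$ be the space of real binary cubic forms, and for a function $\Phi$ on $V$ put
\[
J(\Phi)=\int_{\Delta>0}\Phi(f)\,\frac{df}{\sqrt{\Delta(f)}} .
\]
Let $\chi_{-3}$ be the quadratic character modulo $3$, and put
\[
c_1=\frac{L(1,\chi_{-3})}{\zeta_E(2)}=\frac{\pi}{3\sqrt3\,\zeta_E(2)}.
\]
Theorem~\ref{thm:all} is a consequence of the following statement.

\begin{theorem}\label{thm:equi}
For every continuous function $\Phi$ on $V$ with compact support, $J(\Phi)$ converges and
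\[
\lim_{H\to\infty}\frac1{H^2\log H}\sum_{f\ \mathrm{cyclic}}\Phi(f/H)=2c_1J(\Phi).
\]
\end{theorem}

Forms of square discriminant give the rational points of the quartic double solid $w^2=\Delta(f)$, which is the quotient $(\mathbb P^1)^3/C_3$. On primitive forms $\|f\|^2$ is an anticanonical height, and the crepant resolution has Picard rank two over $\QQ$. Thus Theorem~\ref{thm:all} gives the growth $B\log B$ predicted by Manin's conjecture \cite{FMT}, once the thin set of split forms is removed.

\subsection*{How the polynomials are counted}

A cyclic cubic field of conductor $g$ should account for about $H^2/g$ of the forms in Theorem~\ref{thm:all}, and $g$ ranges up to about $H^2$. For $g\le H^{1-\vartheta}$ we prove this by making Schanuel's theorem \cite{Scha} uniform in the field, as Schmidt \cite{Schm} did for quadratic fields. For $g\ge H^{1+\vartheta}$ the Hessian of the form has a small primitive part. We fix that part instead and let the field vary; the forms then run through a lattice of rank two. The two ranges contribute equally, and an upper bound of the correct order disposes of the window between them.

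A typical polynomial in Theorem~\ref{thm:monic} has roots of three very different sizes, so its Lagrange resolvent lies in a narrow sector of $\CC$. We count resolvents in such sectors using Hecke characters of $E$.

\subsection*{Further remarks}

The number $c_0=0.1585\ldots$ is Cohn's density of cyclic cubic fields ordered by conductor \cite{Cohn}. Chow and Dietmann \cite{CD} found $52420$ monic cyclic cubics for $H=500$ and $355334$ for $H=2000$. These values equal $\frac{44}{27}c_0H(\log H+\beta)^3$ with $\beta\approx1.19$ and $\beta\approx1.23$.

Throughout, $\eps$ is an arbitrarily small positive number which may change from line to line. Implied constants may depend on $\eps$ and on fixed test functions.

\section{Two parametrizations}

In this section we describe forms of square discriminant by their Hessians, and then monic cyclic cubics by their splitting fields. Let $\omega=e^{2\pi i/3}$ and $\OO=\ZZ[\omega]$. For $z\in\CC$ put
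\[
[z]=\frac{z-\bar z}{\sqrt{-3}},\qquad\text{so that}\qquad [u+v\omega]=v\quad(u,v\in\RR).
\]
Area on $\CC$ is always normalized so that $\OO$ has covolume one. Then $[\bar zw]$ is the determinant of the pair $(z,w)$, and the pairing $(z,w)\mapsto[zw]$ is unimodular on $\OO$.

\subsection{Forms with a given Hessian}

Let $\ell=\xi x+\eta y$ be a complex linear form with $n=[\bar\xi\eta]\ne0$, and put $\|\ell\|^2=|\xi|^2+|\eta|^2$. For $\gamma\in\CC$ define
\[
f_{\gamma,\ell}=\frac{[\gamma\ell^3]}{3n}\in V,
\]
the bracket being applied to each coefficient. For $t\in\CC^\times$ we have
\begin{equation}\label{eq:scale}
f_{\gamma,t\ell}=f_{\gamma t^3/|t|^2,\ell},\qquad f_{\bar\gamma,\bar\ell}=f_{\gamma,\ell}.
\end{equation}
The Hessian $\Hess f=(b^2-3ac)x^2+(bc-9ad)xy+(c^2-3bd)y^2$ has discriminant $-3\Delta(f)$, and
\begin{equation}\label{eq:hess}
\Hess f_{\gamma,\ell}=|\gamma|^2\,\ell\bar\ell,\qquad \Delta(f_{\gamma,\ell})=n^2|\gamma|^4 .
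\end{equation}
Indeed, this holds for $f_{1,x+\omega y}=xy(x-y)$, and the general case follows by covariance and \eqref{eq:scale}. In particular
\begin{equation}\label{eq:size}
|\gamma|\,\|\ell\|\ll\|f_{\gamma,\ell}\|.
\end{equation}
The forms of positive discriminant make up one $\GL_2(\RR)$-orbit, so each of them is some $f_{\gamma,\ell}$. By \eqref{eq:scale} and \eqref{eq:hess}, we may take for $\ell$ any linear factor of the Hessian, and $\gamma$ is then unique.

The coefficients of $f_{\gamma,\ell}$ are $[\gamma e_i]/3n$, where $(e_1,\dots,e_4)=(\xi^3,3\xi^2\eta,3\xi\eta^2,\eta^3)$. Write $\ell\bar\ell=q_0x^2+q_1xy+q_2y^2$, so that $q_1^2=4q_0q_2-3n^2$. A direct calculation gives
\begin{equation}\label{eq:minors}
([\bar e_ie_j])_{i<j}=3n\,\mathbf q,\qquad
\mathbf q=(q_0^2,\ q_0q_1,\ q_0q_2-n^2,\ 3q_0q_2,\ q_1q_2,\ q_2^2).
\end{equation}
Hence $\gamma\mapsto f_{\gamma,\ell}$ maps $\CC$ onto a plane $\Pi_\ell\subset V$ and multiplies areas by $|\mathbf q|/3|n|$, where $|\mathbf q|\asymp\|\ell\|^4$ is the Euclidean length.

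We call $\ell$ \emph{admissible} if $\xi$ and $\eta$ are coprime elements of $\OO$ and $n\neq0$. In that case let $\Lambda_\ell$ be the set of $\gamma\in\CC$ for which $f_{\gamma,\ell}$ is integral. An integral form $f$ of nonzero square discriminant is either cyclic or split. Let $g(f)$ be the conductor of its splitting field, so $g(f)=1$ in the split case. Lattices of forms with a given Hessian were used in \cite{BS} and \cite{Xiao}; we need the following version.

\begin{proposition}\label{prop:hess}
For admissible $\ell$, the set $\Lambda_\ell$ is a sublattice of $\OO$ of index $3|n|$. The integral forms of nonzero square discriminant are the forms $f=f_{\gamma,\ell}$ with $\ell$ admissible and $0\ne\gamma\in\Lambda_\ell$. Each arises from exactly $12$ pairs $(\gamma,\ell)$, all with the same $|\gamma|$ and $\|\ell\|$. Moreover
\begin{equation}\label{eq:cond}
\frac{N\gamma}{3s(\gamma)}\le g(f)\le 9N\gamma,
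\end{equation}
where $s(\gamma)$ is the largest powerful divisor of $N\gamma=|\gamma|^2$.
\end{proposition}

\begin{proof}
By Gauss's lemma $\gcd(q_0,q_1,q_2)=1$. A prime dividing all entries of $\mathbf q$ would divide $q_0$, $q_2$ and $n$, and so also $q_1$. Thus $\mathbf q$ is primitive, and by \eqref{eq:minors} the $\ZZ$-span $M$ of the $e_i$ has index $3|n|$ in $\OO$. Its dual $M^*$ under $[zw]$ contains $\OO$ with index $3|n|$. Therefore $\Lambda_\ell=3nM^*$ lies in $\OO$ and has index $9n^2/3|n|=3|n|$.

If $\Delta(f)$ is a nonzero square, then $\Hess f$ factors over $E$. Since $\OO$ is principal, it has an admissible linear factor, unique up to conjugation and the six units. This gives the $12$ pairs. The converse is clear from \eqref{eq:hess}.

The roots of $f$ are the solutions of $(\bar\ell/\ell)^3=\gamma/\bar\gamma$, so the splitting field of $f$ over $E$ is $E(\sqrt[3]{\gamma/\bar\gamma})$. A prime $p\ne3$ which divides $g(f)$ must therefore divide $N\gamma$, and a prime $p\neq3$ which divides $N\gamma$ exactly once must divide $g(f)$. Since $g(f)$ is squarefree apart from a possible factor $9$, we get \eqref{eq:cond}.
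\end{proof}

\subsection{Polynomials with a given splitting field}

Let $\mathcal X$ be the set of primitive Dirichlet characters of order dividing three, and let $g=g_\chi$ be the conductor of $\chi\in\mathcal X$. Cyclic cubic fields $K$ correspond to pairs $\{\chi,\bar\chi\}$ of nontrivial characters in $\mathcal X$; then $K$ has discriminant $g^2$ and $\zeta_K(s)=\zeta(s)L(s,\chi)L(s,\bar\chi)$.

Let $\mathcal A$ be the set of ideals of $\OO$ which are products of split primes lying over distinct rational primes. Fix a cubic character $\chi_9$ modulo $9$. Each $\chi\in\mathcal X$ is uniquely the product of a cubic residue symbol $(\cdot/\fa)_3$, $\fa\in\mathcal A$, with one of $1$, $\chi_9$, $\bar\chi_9$. Its conductor is $N\fa$ or $9N\fa$. In particular there are $O(X)$ characters with $g\le X$.

Suppose $\psi$ is completely multiplicative on ideals, with $|\psi|\le1$ and $\psi((\sqrt{-3}))=0$. Comparing Euler factors gives
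\begin{equation}\label{eq:euler}
\sum_{\fa\in\mathcal A}\frac{\psi(\fa)}{N\fa^{s}}=L(s,\psi)G(s,\psi),\qquad |G(s,\psi)|\le\zeta(2\re s)^5,
\end{equation}
with $G$ holomorphic for $\re s>\frac12$. Put $w_3=2/9$, $w_p=2/p$ for $p\equiv1\ (3)$, and $w_p=0$ otherwise. The series $\sum_{\chi\in\mathcal X}g^{-s}=(1+2\cdot9^{-s})\prod_{p\equiv1\,(3)}(1+2p^{-s})$ has a simple pole at $s=1$ with residue
\begin{equation}\label{eq:cohn}
L(1,\chi_{-3})\prod_p\left(1-\frac1p\right)\left(1-\frac{\chi_{-3}(p)}p\right)(1+w_p)=2c_0 .
\end{equation}

An ideal $\fa$ prime to $3$ has a unique generator $\gamma_\fa\equiv1\pmod 3$. For a split prime $\fp$, the Gauss sum of $(\cdot/\fp)_3$ has cube $-N\fp\cdot\gamma_\fp$ \cite[Ch.~9, \S4]{IR}. The Gauss sums of $\chi_9$ and $\bar\chi_9$ are $3e^{\pm2\pi i/9}$, and cubes of Gauss sums of cubic characters multiply over coprime conductors. So the Gauss sum $\tau(\chi)$ satisfies
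\begin{equation}\label{eq:gauss}
\tau(\chi)^3=\pm g\gamma_\chi,\qquad
\gamma_\chi=\gamma_\fa,\quad 3\omega\gamma_\fa\quad\text{or}\quad3\bar\omega\gamma_\fa,
\end{equation}
the three values belonging to the three characters attached to $\fa\in\mathcal A$. Here $\gamma_\fa$ is a primitive vector of $\OO$.

A \emph{root triple} is an ordering $(\alpha_1,\alpha_2,\alpha_3)\in\RR^3$ of the roots of a monic cyclic cubic. Its \emph{resolvent} is
\[
\lambda=\alpha_1+\omega\alpha_2+\omega^2\alpha_3=u+v\omega,\qquad u=\alpha_1-\alpha_3,\quad v=\alpha_2-\alpha_3 .
\]

\begin{proposition}\label{prop:res}
Root triples modulo translation by $\ZZ$ are in bijection with pairs $(\chi,\xi)$, where $1\neq\chi\in\mathcal X$ and $0\ne\xi\in\OO$. The resolvent attached to $(\chi,\xi)$ is $\lambda=\tau(\chi)\xi$.
\end{proposition}

\begin{proof}
A nontrivial $\chi$ determines a field $K$ and the automorphism $\sigma$ with $\chi(\sigma)=\omega$. Each root triple is $(\alpha,\sigma\alpha,\sigma^2\alpha)$ for a unique $\chi$ and $\alpha\in\OO_K\setminus\ZZ$. The coordinates $(u,v,\alpha_3)$ on $\RR^3$ are unimodular, and $\OO_K$ has covolume $g$. So $\lambda$ maps $\OO_K/\ZZ$ isomorphically onto a lattice of covolume $g$ in $\CC$. This lattice is stable under $\omega$, and it contains $\tau(\chi)$, the resolvent of the trace of $e^{2\pi i/g}$ to $K$. Since $|\tau(\chi)|^2=g$, it equals $\tau(\chi)\OO$.
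\end{proof}

From now on, sums and counts over resolvents $\lambda$ are taken over these pairs $(\chi,\xi)$.

\section{Upper bounds}

In this section we prove three upper bounds. We will use the following fact about a plane lattice of covolume one:
\begin{equation}\label{eq:sector}
\text{a sector at $0$ of radius $r$ and angle $\delta$ contains $O(1+r^2\delta)$ primitive vectors.}
\end{equation}
It holds because two independent lattice vectors of length at most $r$ make an angle $\gg r^{-2}$.

\begin{lemma}\label{lem:gamma}
Let $0\ne\gamma\in\OO$ and $X\ge1$. The number of admissible $\ell$ with $\|\ell\|\le X$ and $\gamma\in\Lambda_\ell$ is $O(X^2(X|\gamma|)^\eps)$. Consequently, for $H,S\ge1$ there are $O(H^{2+\eps}S^{-1/2})$ integral forms $f=f_{\gamma,\ell}$ of nonzero square discriminant with $\|f\|\le H$ and $s(\gamma)\ge S$.
\end{lemma}

\begin{proof}
The form $f_{\gamma,\ell}$ is nonzero at one of $(1,0)$, $(0,1)$, $(1,\pm1)$. After a bounded unimodular substitution, we may assume that its first coefficient $a$ is nonzero. Then $3an=[\gamma\xi^3]\ne0$, so each $\xi$ allows $O((X|\gamma|)^\eps)$ values of $n$. Write $\xi=m\xi_0$ with $m\ge1$ and $\xi_0$ primitive. The equation $[\bar\xi\eta]=n$ determines $\eta$ modulo $\ZZ\xi_0$. For given $\xi_0$ there are thus $O(X/|\xi_0|)$ choices of $m$, and then $O(X/|\xi_0|)$ choices of $\eta$ for each $n$. Summing over $\xi_0$ proves the first claim.

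By \eqref{eq:size}, each $\gamma$ gives $O(H^{2+\eps}/N\gamma)$ forms with $\|f\|\le H$, and none unless $N\gamma\ll H^2$. The second claim follows because the reciprocals of the powerful numbers $s\ge S$ have sum $O(S^{-1/2})$.
\end{proof}

For a cyclic cubic field $K$ with character $\chi$, put
\[
\rho_K=\frac{\zeta(2)}{\zeta_K(2)}\mathop{\mathrm{Res}}_{s=1}\zeta_K(s)=\left|\frac{L(1,\chi)}{L(2,\chi)}\right|^2\ll g^\eps .
\]
We recall Burgess's bound \cite[Theorem~12.9]{IK}:
\begin{equation}\label{eq:burgess}
L(\tfrac12+it,\chi)\ll(1+|t|)\,g^{3/16+\eps}.
\end{equation}

\begin{lemma}\label{lem:field}
The number of cyclic forms with splitting field $K$ and $\|f\|\le H$ is
\[
O\big(\rho_KH^2g^{-1}+H^{3/2}g^{-9/16+\eps}\big).
\]
\end{lemma}

\begin{proof}
We first count within one $\GL_2(\ZZ)$-class of discriminant $\Delta>0$. (Sectors are used for a similar count in \cite{BaSh}.) By \eqref{eq:scale} the class contains some $f_{\gamma,\ell}$ with $\gamma=\Delta^{1/4}$ and $|n|=1$, where $\ell$ need not be admissible. Its members are of the form $\pm f_{\gamma,\xi x+\eta y}$, where $(\xi,\eta)$ is a basis of the lattice $\ell(\ZZ^2)$ of covolume one. By symmetry assume $|\xi|\ge|\eta|$. Then $|\xi|\gg1$, and $\xi$ determines $\eta$ up to $O(1)$ choices.

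Put $R=H\Delta^{-1/4}$. If the form has height at most $H$, then $|\xi|\ll R$ by \eqref{eq:size}, and $[\xi^3]\ll R$. For $|\xi|\asymp T$ the second condition confines $\xi$ to six sectors of angle $O(\min(1,R/T^3))$. By \eqref{eq:sector}, the class contains
\[
\ll\sum_{1\ll T\ll R}\big(1+\min(T^2,R/T)\big)\ll R^{2/3}
\]
forms of height at most $H$, where $T$ runs over powers of two. It contains none unless $R\gg1$.

By the Delone--Faddeev correspondence, the number of classes with field $K$ and $\Delta=g^2m^2$ is at most the number $o_K(m)$ of orders of index $m$ in $\OO_K$. By \cite[Theorem~6.1]{DW},
\[
\sum_m\frac{o_K(m)}{m^s}=\frac{\zeta_K(s)}{\zeta_K(2s)}\,\zeta(2s)\zeta(3s-1).
\]
On $\re s=\frac34$ this is $O((1+|s|)^3g^{3/16+\eps})$, by \eqref{eq:burgess} and the Phragm\'en--Lindel\"of principle. Mellin inversion gives
\[
\sum_{m\le M}o_K(m)\ll\sum_mo_K(m)e^{-m/M}\ll\rho_KM+M^{3/4}g^{3/16+\eps}.
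\]
For $m\asymp M$ we have $R^{2/3}\asymp(H^2/gM)^{1/3}$. Multiply, and sum over powers of two $M\ll H^2/g$.
\end{proof}

The last bound uses a device from \cite{CD} and \cite{Xiao}: in a product $\gamma\xi^3$ of prescribed argument, one may fix either factor and count the other.

\begin{lemma}\label{lem:res}
For $A,B\ge1$ there are $O(AB\log2A)$ resolvents $\lambda=u+v\omega$ with $|\lambda|\le A$ and $|v|\le B$. Hence for $A_1\ge A_2\ge A_3\ge1$ there are $O(A_1A_2A_3\log2A_1)$ root triples with $|\alpha_i|\le A_i$.
\end{lemma}

\begin{proof}
It suffices to treat $A/2<|\lambda|\le A$. Put $\delta=B/A$. By \eqref{eq:gauss}, the argument of $\gamma_\chi\xi^3$ is within $O(\delta)$ of $\pi\ZZ$. Restrict to $G\le\sqrt g<2G$ for one of the $O(\log 2A)$ powers of two $G\le A$, and put $X=A/G$. Write $\xi=m\xi_0$ with $\xi_0$ primitive, so that $|\xi_0|\le X/m$.

Fix $m$. By \eqref{eq:sector}, each $\xi_0$ allows $O(1+G^2\delta)$ characters, and each character allows $O(1+X^2\delta/m^2)$ values of $\xi_0$. The better of the two resulting bounds is
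\[
O\big(A^2\delta/m^2+\min(G^2,X^2/m^2)\big).
\]
Its sum over $m$ is $O(A^2\delta+GX)=O(AB)$, which proves the first claim. For the second, note that $|\lambda|\le3A_1$ and $|v|\le2A_2$, and that each resolvent allows $O(A_3)$ values of $\alpha_3$.
\end{proof}

\section{Equidistribution of cyclic forms}

In this section we prove Theorem~\ref{thm:equi}. Until its last paragraph, $\Phi$ is a fixed smooth function with compact support in the half-space $a>0$ of $V$.

For $\alpha\in\RR^3$ put $P_\alpha=\prod_i(x-\alpha_iy)$. Away from a null set, the map $(t,\alpha)\mapsto tP_\alpha$ is six-to-one onto the forms with $a\ne0$ and $\Delta>0$. Its Jacobian is $|t|^3\prod_{i<j}|\alpha_i-\alpha_j|=|t|\sqrt\Delta$. Thus
\begin{equation}\label{eq:J}
6J(\Phi)=\int_\RR\int_{\RR^3}\Phi(tP_\alpha)\,|t|\,d\alpha\,dt .
\end{equation}
This identity holds for any nonnegative measurable function as well. For our $\Phi$ it shows that $J(\Phi)$ converges.

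\subsection{Small conductor}

\begin{proposition}\label{prop:schanuel}
For a cyclic cubic field $K$ of conductor $g$ and $H\ge1$, the sum of $\Phi(f/H)$ over cyclic forms with splitting field $K$ is
\[
\frac{2\rho_K}{g}J(\Phi)H^2+O(g^\eps H^{1+\eps}).
\]
\end{proposition}

\begin{proof}
Embed $K$ in $\RR^3$. Let $\fD$ be its different and $\kappa$ the residue of $\zeta_K$ at $1$. The functions $\Phi_t(\alpha)=\Phi(tP_\alpha)$ vanish unless $t\asymp1$, and they form a bounded family in $C_c^\infty(\RR^3)$. For $T>0$ put
\[
S(T)=\sum_{\fb\subset\OO_K}\ \sum_{\alpha\in\fb^{-1}}\Phi_{N\fb/T}(\alpha)
=\frac1g\sum_{\fb\subset\OO_K}N\fb\sum_{\beta\in\fb\fD^{-1}}\widehat\Phi_{N\fb/T}(\beta),
\]
the second equality being Poisson summation.

The terms with $\beta=0$ give $g^{-1}T\sum_\fb W(N\fb/T)$, where $W(t)=t\int\Phi_t$ is smooth with compact support in $(0,\infty)$. Apply Mellin inversion and move to the line $\re s=\eps$, on which convexity gives $\zeta_K(s)\ll g(1+|s|)^{2}$. By \eqref{eq:J} the result is $6\kappa g^{-1}J(\Phi)T^2+O(T^{1+\eps})$.

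A nonzero $\beta\in\fD^{-1}$ occurs only for $\fb\mid\beta\fD$, and so for $O(g^\eps(1+|\beta|)^\eps)$ ideals $\fb$. Nonzero elements of $\OO_K$ have length at least one, so by transference the successive minima of the dual lattice $\fD^{-1}$ are all $O(1)$. Its covolume is $1/g$, so it has $O(gr^3)$ points of length at most $r$ when $r\ge1$. The terms with $\beta\ne0$ therefore contribute
\[
\ll Tg^{-1+\eps}\sum_{\beta\in\fD^{-1}}(1+|\beta|)^{-4}\ll Tg^\eps .
\]
We conclude that
\begin{equation}\label{eq:S}
S(T)=6\kappa g^{-1}J(\Phi)T^2+O(g^\eps T^{1+\eps}).
\end{equation}
This holds for all $T>0$, since $S(T)=0$ for small $T$ and $\kappa\ll g^\eps$.

Let $\fd_\alpha$ be the denominator ideal of $\alpha\in K$. Then $\alpha\in\fb^{-1}$ if and only if $\fd_\alpha\mid\fb$. M\"obius inversion and \eqref{eq:S} give
\[
\sum_{m\ge1}\sum_{\alpha\in K}\Phi\Big(\frac{mN\fd_\alpha}{H}P_\alpha\Big)
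=\sum_{m\ge1}\sum_{\fc\subset\OO_K}\mu(\fc)\,S\Big(\frac H{mN\fc}\Big)
=\frac{6\rho_K}gJ(\Phi)H^2+O(g^\eps H^{1+\eps}).
\]
By Gauss's lemma, $N\fd_\alpha\cdot P_\alpha$ is a primitive integral form. So the terms with $\alpha\notin\QQ$ count each cyclic form with field $K$ and $a>0$ three times. A term with $\alpha=r/s\in\QQ$ in lowest terms has $ms^3\ll H$ and $r\ll s$, and there are $O(H)$ such terms.
\end{proof}

\begin{proposition}\label{prop:mean}
As $X\to\infty$, the sum of $\rho_K/g$ over cyclic cubic fields of conductor $g\le X$ is asymptotic to $\frac12c_1\log X$.
\end{proposition}

\begin{proof}
Let $k=m_1m_2^2$ with $m_1,m_2\ge1$. The symbol $\psi=(k/\cdot)_3$ is a Hecke character modulo $9m_1m_2$, and it is principal exactly when $k$ is a cube. By \eqref{eq:euler},
\[
\sum_{\chi\in\mathcal X}\frac{\chi(k)}{g^s}=\Big(1+\frac{\chi_9(k)+\bar\chi_9(k)}{9^s}\Big)L(s,\psi)G(s,\psi).
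\]
When $k$ is a cube, this is $\sum_\chi g^{-s}$ with the Euler factors at $p\mid k$ removed. Mellin inversion, \eqref{eq:cohn} and the convexity bound on $\re s=\frac12+\eps$ give
\begin{equation}\label{eq:orth}
\sum_{\chi\in\mathcal X}\chi(k)e^{-g/X}=\mathbf 1_{k\text{ is a cube}}\cdot2c_0X\prod_{p\mid k}(1+w_p)^{-1}+O\big((m_1m_2X)^{1/2+\eps}\big).
\end{equation}

Next apply Mellin inversion to $L(s,\chi)L(s,\bar\chi)/\big(L(s+1,\chi)L(s+1,\bar\chi)\big)$, and use \eqref{eq:burgess} on $\re s=\frac12$. For $\chi\ne1$ we get
\[
\rho_K=\sum_{m_1,m_2}\frac{\varphi(m_1)\varphi(m_2)}{(m_1m_2)^2}\chi(m_1m_2^2)e^{-m_1m_2/Y}+O(Y^{-1/2}g^{3/8+\eps}).
\]
Take $Y=X^{7/8}$, multiply by $e^{-g/X}$, and sum over $\chi\neq1$. Including the trivial character in the double sum costs $O((\log X)^2)$, after which \eqref{eq:orth} applies. The errors total
\[
O\big(X^{11/8+\eps}Y^{-1/2}+(XY)^{1/2+\eps}\big)=O(X^{15/16+\eps}).
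\]
For the main term we use
\[
\sum_{i\equiv j\ (3)}\frac{\varphi(p^i)\varphi(p^j)}{p^{2i+2j}}=\frac13\sum_{z^3=1}\left|\frac{1-z/p^2}{1-z/p}\right|^2=1+\frac1{p^2}.
\]
By dominated convergence and \eqref{eq:cohn},
\begin{align*}
\lim_{X\to\infty}\frac2X\sum_K\rho_Ke^{-g/X}&=2c_0\prod_p\Big(1+\frac{p^{-2}}{1+w_p}\Big)\\
&=L(1,\chi_{-3})\prod_p\Big(1-\frac1p\Big)\Big(1-\frac{\chi_{-3}(p)}p\Big)\Big(1+w_p+\frac1{p^2}\Big).
\end{align*}
The factor at $p$ is $(1-p^{-2})^2$, $1-p^{-4}$ or $1-3^{-2}$ according as $p$ is split, inert or ramified in $E$. So the limit is $c_1$. Since $\rho_K\ge0$, Karamata's Tauberian theorem gives $\sum_{g\le X}\rho_K\sim\frac12c_1X$, and partial summation finishes the proof.
\end{proof}

\subsection{Small primitive Hessian}

\begin{proposition}\label{prop:smallhess}
Fix $0<\vartheta<1$. The sum of $\Phi(f/H)$ over the integral forms of nonzero square discriminant whose admissible $\ell$ satisfies $\|\ell\|^2\le H^{1-\vartheta}$ is
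\[
(1-\vartheta)\,c_1J(\Phi)H^2\log H+o(H^2\log H).
\]
\end{proposition}

\begin{proof}
Put $Y^2=H^{1-\vartheta}$. By Proposition~\ref{prop:hess} and $\Phi(0)=0$, the sum equals
\[
\frac1{12}\sum_{\substack{\ell\ \mathrm{admissible}\\\|\ell\|\le Y}}\ \sum_{\gamma\in\Lambda_\ell}\Phi(f_{\gamma,\ell}/H).
\]
The inner sum runs over the lattice $\Pi_\ell\cap\ZZ^4$, which has covolume $|\mathbf q|$. If $h_1\le h_2$ are its successive minima, the inner sum is
\[
H^2\Psi(\ell)+O(1+H/h_1),\qquad
\Psi(\ell)=\frac1{|\mathbf q|}\int_{\Pi_\ell}\Phi=\frac1{3|n|}\int_\CC\Phi(f_{\gamma,\ell})\,d\gamma .
\]
Indeed, for $h_2\le H$ this is a Riemann sum estimate using a reduced basis, and for $h_2>H$ both the sum and the main term are $O(1+H/h_1)$.

We have $1\le h_1\ll|\mathbf q|^{1/2}\ll Y^2$. A shortest vector is a form of nonzero square discriminant, and it determines $\ell$ up to $12$ choices. By Lemma~\ref{lem:gamma} with $S=1$, there are $O(h^{2+\eps})$ admissible $\ell$ with $h_1\le h$. The error terms thus total $O(Y^4+HY^{2+\eps})=O(H^{2-\vartheta+\eps})$.

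The function $\Psi$ is defined and continuous on the set $n\ne0$ in $\CC^2$; extend it by zero. It is homogeneous of degree $-4$ and is $O(\|\ell\|^{-4})$, so it is Riemann integrable on spherical shells. By M\"obius inversion, coprime pairs have density $1/\zeta_E(2)$ among the points of $\OO^2$ in the dilates of any box. Summing over dyadic shells gives
\[
\sum_{\substack{\ell\ \mathrm{admissible}\\\|\ell\|\le Y}}\Psi(\ell)=\frac1{\zeta_E(2)}\int_{1\le\|\ell\|\le Y}\Psi\,d\xi\,d\eta+o(\log Y).
\]
Substitute $\eta=\xi z$ and $\gamma'=\gamma\xi^3/|\xi|^2$. For fixed $z$, the integral of $d\xi/|\xi|^2$ over the resulting annulus is $(4\pi/\sqrt3)\log Y$. By \eqref{eq:scale}, the integral of $\Psi$ is therefore
\begin{equation}\label{eq:psi}
\frac{4\pi}{\sqrt3}\log Y\int_{\CC^2}\Phi(f_{\gamma',x+zy})\,\frac{d\gamma'\,dz}{3|[z]|}.
\end{equation}
Now $f=f_{\gamma',x+zy}=\beta(x+zy)^3+\bar\beta(x+\bar zy)^3$ with $\beta=\gamma'/(3\sqrt{-3}\,[z])$. The Jacobian of $f$ with respect to $(\beta,\bar\beta,z,\bar z)$ is a confluent Vandermonde determinant, of absolute value $9|\beta|^2|z-\bar z|^4$. In our normalization $|dz\wedge d\bar z|=\sqrt3\,dz$, so
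\[
df=243\,|\beta|^2[z]^4\,d\beta\,dz=\tfrac13|\gamma'|^2\,d\gamma'\,dz .
\]
Also $\sqrt{\Delta(f)}=|[z]|\,|\gamma'|^2$, and each form of positive discriminant comes from two pairs $(\gamma',z)$. The integral over $\CC^2$ in \eqref{eq:psi} is thus $2J(\Phi)$. Altogether the main term is
\[
\frac{H^2}{12\,\zeta_E(2)}\cdot\frac{8\pi}{\sqrt3}J(\Phi)\log Y=2c_1J(\Phi)H^2\log Y.\qedhere
\]
\end{proof}

\subsection{Joining the two ranges}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Fix $0<\vartheta\le\frac1{10}$, and consider the integral forms $f=f_{\gamma,\ell}$ of nonzero square discriminant with $\Phi(f/H)\ne0$. Let $F_1$ consist of the cyclic ones with $g(f)\le H^{1-\vartheta}$, and $F_2$ of all those with $\|\ell\|^2\le H^{1-\vartheta}$. By Propositions~\ref{prop:schanuel}, \ref{prop:mean} and \ref{prop:smallhess}, the sum of $\Phi(f/H)$ over each of these sets is
\[
(1-\vartheta)c_1J(\Phi)H^2\log H+o(H^2\log H).
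\]

Suppose that $f\in F_2$ is split or lies in $F_1$, so that $g(f)\le H^{1-\vartheta}$. By the first part of Lemma~\ref{lem:gamma}, there are $O(H^{2-\vartheta+\eps})$ such forms with $N\gamma\le H$. If $N\gamma>H$, then \eqref{eq:cond} gives $s(\gamma)\ge H^\vartheta/3$, and the second part of the lemma leaves $O(H^{2-\vartheta/2+\eps})$ forms. Both counts are negligible.

Suppose next that $f$ is cyclic and lies in neither set. By \eqref{eq:cond} and \eqref{eq:size},
\[
H^{1-\vartheta}<g(f)\ll H^2/\|\ell\|^2<H^{1+\vartheta}.
\]
By Lemma~\ref{lem:field} and Proposition~\ref{prop:mean}, for large $H$ the number of these forms is
\[
\ll\vartheta H^2\log H+H^{3/2+7(1+\vartheta)/16+\eps}\ll\vartheta H^2\log H,
\]
with a constant independent of $\vartheta$. Letting $H\to\infty$ and then $\vartheta\to0$ proves the theorem for our $\Phi$.

Both sides of the theorem are invariant under $\GL_2(\ZZ)$, and the translates of the half-space $a>0$ cover $V\setminus\{0\}$. A partition of unity and uniform approximation extend the result to continuous $\Phi$ with compact support in $V\setminus\{0\}$. Summing over dyadic shells then shows that there are $O(H^2\log 2H)$ cyclic forms with $\|f\|\le H$, for all $H\ge1$. So for $0<r<1$ the ball $\|f\|\le r$ contributes $O(r^2)$ to the normalized sum. By homogeneity it also contributes $O(r^2)$ to $J(\Phi)$. This removes the restriction at the origin.
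\end{proof}

\section{Resolvents in narrow sectors}

In this section we count resolvents near the real axis. Write $\lambda=\pm re^{i\theta}$ with $r>0$ and $|\theta|\le\pi/2$. Fix a smooth function $w\ge0$ supported in $[\frac12,2]$ with $\sum_{j\in\ZZ}w(t/2^j)=1$ for $t>0$. Then $\int w(t)\,dt/t=\log2$.

\begin{proposition}\label{prop:sector}
For $A\ge2$ and $1/A\le\delta\le\frac12$,
\[
\sum_\lambda\frac{w(r/A)\,w(|\theta|/\delta)}{r^2|\theta|}=\frac{32c_0}{\sqrt3}(\log2)^2\log A+O\Big(1+\frac{(\log A)^{10}}{A\delta}\Big).
\]
\end{proposition}

Let $\psi$ now be the Hecke character modulo $3$ given by $\psi(\fa)=\gamma_\fa/\bar\gamma_\fa$. We need a mean value estimate for its powers, which we prove by Ramachandra's method \cite{Ram}.

\begin{lemma}\label{lem:moment}
Let $T\ge3$, $0<\nu\le\frac18$ and $s=\frac12+\nu+it$ with $|t|\le T$. Then
\[
\sum_{0<|k|\le T}|L(s,\psi^k)|^2\ll\nu^{-2}\,T(\log T)^3 .
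\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|_2$ for the $\ell^2$-norm over $0<|k|\le T$. For $M\ge1$ and $|c_\fa|\le1$ we claim that
\begin{equation}\label{eq:sieve}
\Big\|\sum_{M\le N\fa<2M}c_\fa\psi(\fa)^k\Big\|_2^2\ll(T+M)M\log2M .
\end{equation}
To see this, group the terms by the line through $\gamma_\fa$. The values of $\psi$ on distinct lines are $\gg1/M$ apart, and the line with primitive vector $\gamma_0$ carries $O(\sqrt M/|\gamma_0|)$ terms. The dual form of the large sieve inequality \cite[Theorem~7.7]{IK} gives \eqref{eq:sieve}.

For $k\ne0$ the function $L(z,\psi^k)$ is entire, and Hecke's functional equation \cite[\S3.8]{IK} reads $L(z,\psi^k)=X_k(z)L(1-z,\psi^{-k})$. In the strip $-\frac14\le\re z\le\frac12$, the function $X_k(z)$ is $\Gamma(1-z+|k|)/\Gamma(z+|k|)$ times a uniformly bounded holomorphic factor. (This factor includes the Euler factors at $\sqrt{-3}$ when $\psi^k$ is imprimitive.) So $X_k(z)\ll(|k|+|\im z|)^{1-2\re z}$ there. By Mellin inversion,
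\[
L(s,\psi^k)=\sum_\fa\frac{\psi(\fa)^k}{N\fa^s}e^{-N\fa/T}-\frac1{2\pi i}\int_{\re z=-1/4}X_k(z)\sum_\fa\frac{\psi(\fa)^{-k}}{N\fa^{1-z}}\,\Gamma(z-s)T^{z-s}\,dz .
\]
We estimate by Minkowski's inequality and \eqref{eq:sieve}, with $M$ running over powers of two. The first sum has norm $O(T^{1/2}(\log T)^{3/2})$. The part of the integral with $N\fa>T$ has norm
\[
\ll T^{3/2}\,T^{-3/4}\sum_{M\gg T}M^{-1/4}(\log 2M)^{1/2}\ll(T\log T)^{1/2}.
\]
In the part with $N\fa\le T$ we move the contour to $\re z=\frac12$. There $X_k(z)\ll1$ and $\Gamma(z-s)\ll\nu^{-1}e^{-|\im(z-s)|}$, so this part has norm $O(\nu^{-1}T^{1/2}(\log T)^{3/2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sector}]
On $|\theta|\le\pi/2$ we have a Fourier expansion
\[
\frac{w(|\theta|/\delta)}{|\theta|}=\sum_{j\in\ZZ}b_je^{2ij\theta},\qquad b_0=\frac{2\log2}\pi,\qquad b_j\ll(1+\delta|j|)^{-3}.
\]
The resolvents are permuted by the sixth roots of unity, so only the terms with $j=3k$ survive. The function $\widetilde w(s)=2\int_0^\infty w(t)t^{2s-3}\,dt$ is entire and decays rapidly in vertical strips, and $\widetilde w(1)=2\log2$. By Mellin inversion our sum equals
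\begin{equation}\label{eq:spectral}
\sum_{k\in\ZZ}\frac{b_{3k}}{2\pi i}\int_{\re s=2}\widetilde w(s)A^{2s-2}Z_k(s)\,ds,\qquad
Z_k(s)=\sum_\lambda\frac{(\lambda/|\lambda|)^{6k}}{|\lambda|^{2s}}.
\end{equation}
Proposition~\ref{prop:res}, \eqref{eq:gauss} and \eqref{eq:euler} give
\[
Z_k(s)=\frac{6L(s,\psi^{3k})}{1-(-1)^k3^{-s}}\left(\Big(1+\frac{\omega^k+\omega^{-k}}{9^s}\Big)L(s,\psi^k)G(s,\psi^k)-1\right),
\]
where the term $-1$ removes the trivial character. (For $k=0$ this is the height zeta function of \cite[Theorem~3]{BO}, apart from that term, the factor at $3$ and the normalization.)

Put $\nu=1/(8+\log A)$ and move the contours in \eqref{eq:spectral} to $\re s=\frac12+\nu$. The only pole crossed is the double pole of $Z_0(s)=6\zeta_E(s)\sum_{\chi\ne1}g^{-s}$ at $s=1$. By \eqref{eq:cohn} its leading coefficient is $12c_0L(1,\chi_{-3})=4\pi c_0/\sqrt3$, so it contributes
\[
\frac{2\log2}\pi\cdot2\log2\cdot\frac{4\pi c_0}{\sqrt3}\cdot2\log A+O(1).
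\]
This is the main term. On the new line we have $A^{2s-2}\ll1/A$ and
\[
Z_k(s)\ll\nu^{-5}\big(1+|L(s,\psi^k)|^2+|L(s,\psi^{3k})|^2\big).
\]
The term $k=0$ contributes $O(\nu^{-5}/A)$. For the others we apply Lemma~\ref{lem:moment} with $T=3\cdot2^j/\delta+|\im s|$ for $j=0,1,2,\dots$. By the decay of $b_{3k}$ and $\widetilde w$, they contribute $O((\log A)^{10}/A\delta)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:all} and Theorem~\ref{thm:monic}}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The limit measure in Theorem~\ref{thm:equi} is locally finite and absolutely continuous. So that theorem extends to the indicator function of any bounded set whose boundary has measure zero. Take the set $\|f\|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monic}]
Let $N(H)$ be the number to be estimated, and put $L=\log H$. Define
\[
D=\{u+v\omega:\ |u|\ge10|v|,\quad 10|uv|\le H,\quad |u|v^2\ge100H\}\subset\CC .
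\]
We first show that
\begin{equation}\label{eq:reduce}
N(H)=2H\sum_{\lambda\in D}\frac1{|uv|}+O(HL^2).
\end{equation}

The root triples with resolvent $\lambda$ are $(t+u,t+v,t)$, where $t$ runs through a coset of $\ZZ$. Call such a triple \emph{good} if
\[
\lambda\in D,\qquad 3\le|t|\le|v|/10,\qquad |t(t+u)(t+v)|\le H .
\]
A good triple has $|\alpha_1|>|\alpha_2|>|\alpha_3|\ge3$. So distinct good triples give distinct polynomials $f$, and for each of them the constant term is the largest coefficient, whence $\|f\|\le H$.

Conversely, let $f$ be monic and cyclic with $\|f\|\le H$. Order its roots by decreasing absolute value, and let $A_i$ be the least power of two with $A_i\ge\max(1,|\alpha_i|)$. Landau's inequality for the Mahler measure gives $A_1A_2A_3\le16H$. The triple is good as soon as each of
\[
A_1/A_2,\qquad A_2/A_3,\qquad A_3,\qquad A_1A_2^2/H
\]
exceeds a large absolute constant. If one of the first three is bounded, then each value of $A_1A_2A_3$ comes from $O(L)$ choices of $(A_1,A_2,A_3)$, and $\sum A_1A_2A_3\ll HL$. If the fourth is bounded, then summing over $A_3\le A_2$ first again gives $\sum A_1A_2A_3\ll HL$. By Lemma~\ref{lem:res}, all but $O(HL^2)$ of our polynomials come from good triples.

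For $\lambda\in D$ put $h=H/|uv|$, so that $10\le h\le|v|/100$. When $|t|\le|v|/10$, the ratio $(t+u)(t+v)/uv$ differs from $1$ by at most $2|t/v|$. Hence the number of good triples with resolvent $\lambda$ is $2h+O(1+h^2/|v|)$. By Lemma~\ref{lem:res}, the resolvents with $|u|\asymp A$ and $|v|\asymp B$ give a total error
\[
\ll ABL\,(1+h^2/B)\ll HL\,(1/h+h/B),\qquad h\asymp H/AB .
\]
Since $1\ll h\ll B$, the sum over powers of two $A$ is $O(HL)$. There are $O(L)$ values of $B$, and \eqref{eq:reduce} follows.

On $D$ we have $r\asymp|u|$ and $|\theta|\asymp|v/u|$, and
\[
\frac1{|uv|}=\frac{\sqrt3}{2r^2|\theta|}\big(1+O(|\theta|)\big).
\]
Insert the partition of unity $w(r/A)w(|\theta|/\delta)$, where $A$ and $\delta$ are integral powers of two, and put $B=A\delta$. By Lemma~\ref{lem:res}, each piece contributes $O(L)$ to the sum in \eqref{eq:reduce}. In particular the terms $O(|\theta|)$ contribute $O(L\sum_{A,\delta}\delta)=O(L^2)$.

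Let $\mathcal T$ be the triangle in $\RR^2$ given by $t_2\le t_1$ and $t_1+t_2\le1\le t_1+2t_2$. A piece meets $D$ only if $(\log A,\log B)$ is within $O(1)$ of $L\mathcal T$. It is supported inside $D$ if this point lies in $L\mathcal T$ at a sufficiently large constant distance from the boundary. We discard the $O(L)$ pieces near the boundary and the $O((\log L)^2)$ pieces with $B\le L^{10}$, at a cost of $O(L^2)$. Proposition~\ref{prop:sector} evaluates each of the remaining $O(L^2)$ pieces with an error $O(1)$. The points $(\log A,\log B)$ form a grid of mesh $\log2$, so
\[
\sum_{\lambda\in D}\frac1{|uv|}=16c_0L^3\int_{\mathcal T}t_1\,dt_1\,dt_2+O(L^2).
\]
The vertices of $\mathcal T$ are $(1,0)$, $(\frac12,\frac12)$ and $(\frac13,\frac13)$. Its area is $\frac1{12}$ and its centroid has $t_1=\frac{11}{18}$, so the integral is $\frac{11}{216}$. Substituting into \eqref{eq:reduce} proves the theorem.
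\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weil}]
A cubic algebraic number has Weil height at most $X$ exactly when its primitive minimal polynomial has Mahler measure at most $H=X^3$. The forms of Mahler measure at most one make up a bounded set whose boundary has measure zero. By \eqref{eq:J}, the value of $J$ on its indicator function is
\[
\frac16\left(\int_\RR\frac{d\alpha}{\max(1,|\alpha|)^2}\right)^3=\frac{32}3 .
\]
By Theorem~\ref{thm:equi} there are asymptotically $\frac{64}3c_1H^2\log H$ cyclic forms of Mahler measure at most $H$. Restricting to primitive forms up to sign divides this by $2\zeta(2)$, and each form has three roots. This gives the first formula.

The proof of Theorem~\ref{thm:monic} is unchanged if $\|f\|$ is replaced by the Mahler measure, because for a good triple both equal $|\alpha_1\alpha_2\alpha_3|$. Multiplying by three and putting $H=X^3$ gives the second formula.
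\end{proof}

\end{document}
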